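# Sharp thresholds for banded approximations of Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact Gaussian process regression takes $O(n^3)$ operations. A simple remedy is to delete from the kernel matrix every entry that links two design points more than $r$ apart. Kassi, Stankewitz and Szabó recently gave sufficient conditions for the resulting approximate posterior to retain the contraction rate of the exact one. We determine how small $r$ can be. For general kernels we replace their Kullback–Leibler bound by a two-sided estimate, remove their trace condition, extend their perturbation condition to its full range and, for bounded kernels, obtain contraction in $L^2$. For a class of stationary kernels containing the squared exponential, Matérn and polynomial ones, we show that the approximation contracts whenever it is well defined. This happens above a critical radius, which we identify with its sharp constant. For the standard rescaled priors we also find the larger radius that is necessary and sufficient for the Kullback–Leibler divergence to vanish.

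## 1 Introduction

Gaussian processes (GPs) are popular priors in nonparametric regression, largely because the posterior is explicit. We work in the model

$$Y_i=f_0(X_i)+\varepsilon_i,\qquad X_i\sim G,\quad \varepsilon_i\sim\mathcal N(0,\sigma^2),\quad i=1,\dots,n,$$

with all $X_i\in\mathbb R^d$ and $\varepsilon_i$ independent. Let the prior be a centered GP $W$ with kernel $k$, which may depend on $n$. Put $K=(k(X_i,X_j))_{i,j}$ and $K_\sigma=K+\sigma^2I$. The posterior $\Pi_n$ has mean and covariance

$$k(X,x)^\top K_\sigma^{-1}Y,\qquad k(x,x')-k(X,x)^\top K_\sigma^{-1}k(X,x').\tag{1.1}$$

The cost of inverting $K_\sigma$ has prompted many approximations, among them covariance tapering [FGN06] and inducing variables, whose contraction rates are studied in [NSZ22]. Our subject is banding, which replaces $K$ inside the inverse by a sparse matrix $\widehat K$. Ehrhardt and Tobar [ET26] used row sums to find a bandwidth that preserves positive definiteness for the one-dimensional squared exponential kernel.

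The statistical theory is due to Kassi, Stankewitz and Szabó [KSS26]. Let $E=\widehat K-K$, and let $\eta_n$ be the usual contraction rate of $\Pi_n$. Assuming $\|E\|_{\rm op}\le\bar c<\sigma^2/2$, they bound the Kullback–Leibler (KL) divergence from $\Pi_n$ by a multiple of $\|E\|_{\rm op}^2(\operatorname{tr}KK_\sigma^{-1}+n\eta_n^2)$. If in addition $\operatorname{tr}KK_\sigma^{-1}=O_P(n\eta_n^2)$, they deduce contraction in the Hellinger distance. Their examples give sufficient radii. Their lower bound concerns the squared exponential kernel and misses the sufficient radius by a power of $\log n$.

We first strengthen both general theorems. The KL bound becomes two-sided, the trace condition disappears, $\sigma^2/2$ becomes the optimal $\sigma^2$, and for bounded kernels the Hellinger distance becomes the $L^2(G)$ norm. We then show that, for stationary kernels and a design density $g$, the two properties of interest have the following thresholds:

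$$\text{contraction:}\quad n\|g\|_\infty\int_{|x|>r}k(x)\,dx=\sigma^2,\qquad\qquad \mathrm{KL}\to0:\quad n^2\int_{|x|>r}k(x)^2\,dx\to0 .$$

For the polynomial kernel, both radii are smaller by a power of $n$ than those proved in [KSS26], and also than those obtained there under an unproved trace bound.

Several tools come from earlier work. The reading of the approximation as a posterior under correlated noise, and the reduction of the divergence to the design points, are from [KSS26]. Bounds on a log-determinant through prior mass belong to the theory of information consistency [SKF08, VZ11]. Frobenius bounds for the divergence between marginal laws of $Y$ appear in [BDT13, SAP22]. Our $L^2$ bound adapts the leave-one-out method for ridge regression [Zha03, MR22] to a perturbed matrix that is controlled only on an event. For exact posteriors, $L^2$ contraction without a lower bound on the smoothness was obtained in [Ros25] for kernels of Sobolev type.

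**Organization.** Section 2 defines the approximation. Section 3 states the general results, Section 4 applies them to three kernels, and Section 5 discusses what remains open. The proofs are in the appendices.

**Notations.** We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_p$ for Lebesgue norms, $\|\cdot\|_G$ for the $L^2(G)$ norm and $\|\cdot\|_F$ for the Frobenius norm. For a function $f$, let $\mathbf f=(f(X_i))_{i\le n}$ and $\|f\|_n^2=|\mathbf f|^2/n$. The Fourier transform is $\mathcal Ff(\omega)=\int e^{-i\omega\cdot x}f(x)\,dx$. The reproducing kernel Hilbert space of $k$ is $\mathbb H$, and $\mathbb E_\varepsilon$ denotes expectation given the design. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ do not depend on $n$.

## 2 Algorithms

For a deterministic radius $r=r_n\ge0$, set

$$\widehat K_{ij}=k(X_i,X_j)\mathbf 1\{|X_i-X_j|\le r\},\qquad \widehat K_\sigma=\widehat K+\sigma^2I .$$

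The approximate posterior $\Psi_r$ is obtained from (1.1) by substituting $\widehat K_\sigma^{-1}$ for $K_\sigma^{-1}$. Denote its mean and variance functions by $\hat f$ and $\hat v$, and the variance function of $\Pi_n$ by $v$. We use the matrices

$$N=\sigma^2I+E,\qquad P=KK_\sigma^{-1},\qquad A=K\widehat K_\sigma^{-1},\qquad \widehat\Sigma=K-K\widehat K_\sigma^{-1}K .$$

At the design points, $\Pi_n$ has mean $PY$ and covariance $\Sigma=\sigma^2P$, whereas $\Psi_r$ has mean $AY$ and covariance $\widehat\Sigma$.

As in [KSS26, Proposition C.6], we call $\Psi_r$ *well defined* if $\widehat K_\sigma$ is invertible and $0\preceq\widehat\Sigma\preceq K$. That is, $\Psi_r$ is a Gaussian law whose variances do not exceed those of the prior. Let $\mathcal W_n$ be this event. We write $\mathrm{KL}=\mathrm{KL}(\Psi_r,\Pi_n)$ on $\mathcal W_n$ and $\mathrm{KL}=\infty$ elsewhere.

**Lemma 2.1 (Well-definedness).** *If $\|E\|_{\rm op}\le\sigma^2$ and $\widehat K_\sigma$ is invertible, then $\Psi_r$ is well defined. If $K\succ0$ and $k\ge0$, then $\mathcal W_n=\{\|E\|_{\rm op}\le\sigma^2\}$.*

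## 3 Main results

The rate $\eta_n$ is determined by the concentration function inequality of [VZ08],

$$\inf_{h\in\mathbb H:\ \|h-f_0\|_G<\eta_n}\|h\|_{\mathbb H}^2-\log\mathbb P(\|W\|_G<\eta_n)\le C_\varphi n\eta_n^2,\tag{3.1}$$

where we always take $n\eta_n^2\ge1$. The first theorem identifies the order of the divergence for every design.

**Theorem 3.1 (Kullback–Leibler bound).** *Let $\theta=\|E\|_{\rm op}/\sigma^2\le1$, let $\widehat K_\sigma$ be invertible, and put*

$$D=\sigma^{-4}\operatorname{tr}(EPE)+\sigma^{-2}|P^{1/2}E\widehat K_\sigma^{-1}\mathbf f_0|^2 .$$

*Then*

$$\frac D{40}\le\mathbb E_\varepsilon\mathrm{KL}\le\frac D{2(1-\theta)^3},\tag{3.2}$$

*the upper bound being for $\theta<1$. Given the design, $\mathrm{KL}\ge\epsilon D/40$ with probability at least $1-2\sqrt\epsilon$, for every $\epsilon>0$. On the event $\|E\|_{\rm op}\le\bar c$, where $\bar c<\sigma^2$,*

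$$\mathbb E_\varepsilon\mathrm{KL}\lesssim\operatorname{tr}(EPE)+\|K_\sigma^{-1/2}E\|_{\rm op}^2\ \mathbf f_0^\top K_\sigma^{-1}\mathbf f_0 .\tag{3.3}$$

*If (3.1) holds, then on the same event $\mathrm{KL}=O_P(\|E\|_{\rm op}^2\,n\eta_n^2)$.*

The last assertion contains [KSS26, Theorem 3.1]. By Lemma 2.1, the range $\bar c<\sigma^2$ cannot be enlarged.

We prove contraction without passing through the divergence, which can be infinite when $\|E\|_{\rm op}=\sigma^2$. Let $d_H$ be the Hellinger distance between the laws of $(X_1,Y_1)$, so that $d_H(f,f_0)^2\asymp\int\min\{1,(f-f_0)^2\}\,dG$. For constants $C_0,c_0>0$, define

$$\mathcal G_n=\{\|E\|_{\rm op}\le C_0,\ \widehat K_\sigma\succeq c_0I\}.$$

**Theorem 3.2 (Contraction rates).** *Assume (3.1). Let $\rho(f,f_0)$ be $d_H(f,f_0)$ or $\|f-f_0\|_n$. Then*

$$\mathbb E\big[\mathbf 1_{\mathcal G_n}\rho(\hat f,f_0)^2\big]+\mathbb E\Big[\mathbf 1_{\mathcal G_n\cap\mathcal W_n}\int\rho(f,f_0)^2\,d\Psi_r(f)\Big]\lesssim\eta_n^2 .$$

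*If $k(x,x)\le\bar k$ for all $x$ and $n$, this also holds for $\rho(f,f_0)=\|f-f_0\|_G$.*

The event $\{\|E\|_{\rm op}\le\bar c\}$ lies in $\mathcal G_n\cap\mathcal W_n$ for $C_0=\bar c$ and $c_0=\sigma^2-\bar c$. Markov's inequality therefore gives [KSS26, Theorem 3.2] for every $\bar c<\sigma^2$, with no trace condition.

We now turn to stationary kernels, for which we write $k(x,y)=k(x-y)$. Define

$$a(r)=\int_{|x|>r}k(x)\,dx,\qquad b(r)^2=\int_{|x|>r}k(x)^2\,dx,\qquad \delta_n=n\|g\|_\infty a(r_n),$$

and let the critical radii $r_n^*$ and $r_n^{**}$ solve

$$n\|g\|_\infty a(r_n^*)=\sigma^2,\qquad nb(r_n^{**})=1 .$$

**Assumption (S).** The design has a bounded density $g$. The kernel is $k(x)=\kappa(|x|/\tau_n)$, where $\kappa(u)=\int e^{-su^2}\pi_0(ds)$ for a probability measure $\pi_0$ on $(0,\infty)$. For some $\beta>0$, the function $u^{d+\beta}\kappa(u)$ is eventually non-increasing. Finally, $n\tau_n^d\ge n^\gamma$ for some $\gamma>0$, and $r_n^*\to0$.

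By Schoenberg's theorem, Gaussian mixtures are the continuous isotropic kernels that are valid in every dimension. The condition $r_n^*\to0$ places us in the regime where banding produces a sparse matrix.

**Theorem 3.3 (Threshold for contraction).** *Assume (S), and let $(r_n)$ be any sequence of radii.*

1. *Almost surely, $\mathcal W_n=\{\|E\|_{\rm op}\le\sigma^2\}$. If $\delta_n\to\delta\in[0,\infty]$, then $\|E\|_{\rm op}\to\delta$ in probability.*
2. *If (3.1) holds, then for every $M_n\to\infty$,*
$$\mathbf 1_{\mathcal W_n}\Psi_{r_n}\big(\|f-f_0\|_G+\|f-f_0\|_n\ge M_n\eta_n\big)\to0\quad\text{in probability.}$$

Thus $\Psi_{r_n}$ contracts at rate $\eta_n$ if $\limsup\delta_n<\sigma^2$. If $\liminf\delta_n>\sigma^2$, it is ill defined with probability tending to one. Even in the critical window $\delta_n\to\sigma^2$, it contracts on the event that it is well defined.

For the divergence, the upper bound uses a condition that matches the prior to $f_0$. We ask for a frequency $\Omega_n\ge1$ such that

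$$\begin{gathered}\inf_{h\in\mathbb H}\big\{\|h\|_{\mathbb H}^2+n\|f_0-h\|_G^2\big\}\lesssim\Omega_n^d\lesssim n/\log n,\\ n\mathcal Fk(\omega)\gtrsim\Omega_n^d\min\{r_n^{**},|\omega|^{-1}\}^d\quad\text{for }|\omega|\le\Omega_n .\end{gathered}\tag{3.4}$$

In the examples, $\Omega_n=n^{1/(2\alpha+d)}$ is the usual cut-off for $\alpha$-smooth functions.

**Theorem 3.4 (Threshold for the divergence).** *Assume (S).*

1. *If $\liminf nb(r_n)>0$, then $n^2b(r_n)^2/\mathrm{KL}=O_P(1)$ for every $f_0$.*
2. *If (3.4) holds and $\limsup\delta_n<\sigma^2$, then $\mathrm{KL}=O_P(n^2b(r_n)^2)+o_P(1)$.*

*Under (3.4), $\mathrm{KL}\to0$ in probability if and only if $nb(r_n)\to0$.*

One might try to go below $r_n^*$ by dropping the requirement $\widehat\Sigma\preceq K$ and accepting any valid covariance. The next result bounds the error in that case.

**Proposition 3.5 (Lower bound).** *Assume (S) with $r_n^*\le n^{-c}$ for some $c>0$. Let $g$ be $C^\infty$ near a point at which it equals $\|g\|_\infty$, and let $\liminf\delta_n>\sigma^2$. Then, for every $f_0$ and every $\epsilon>0$, with probability tending to one, either $\widehat K_\sigma$ is singular, or $\widehat\Sigma\not\succeq0$, or*

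$$\|\hat f-f_0\|_n^2\ge n^{-\epsilon}(\tau_n/r_n^*)^d .$$

In the last case, by symmetry, $\Psi_{r_n}$ puts at least half of its mass this far from $f_0$.

## 4 Examples

Throughout this section $\alpha>0$, and $G$ has a bounded density with bounded support. For the squared exponential kernel, $G$ may also be a non-degenerate Gaussian. We write $C^\alpha$ and $H^\alpha$ for the Hölder and Sobolev spaces on $\mathbb R^d$, and put

$$L_1=\log(n\tau_n^d),\qquad L_2=\tfrac12\log(n^2\tau_n^d).$$

For $r_n\ge r_n^*$, Bernstein's inequality shows that each row of $\widehat K$ has $O_P(nr_n^d)$ non-zero entries.

### 4.1 The squared exponential kernel

**Proposition 4.1 (Result for the squared exponential kernel).** *Let $\kappa(u)=e^{-u^2}$, $\tau_n=n^{-1/(2\alpha+d)}$ and $f_0\in C^\alpha\cap L^2(\mathbb R^d)$. Then Theorem 3.3 applies with $\eta_n\asymp n^{-\alpha/(2\alpha+d)}\log^{1/2+3d/4}n$ and*

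$$(r_n^*/\tau_n)^2=L_1+\frac{d-2}2\log L_1+\log\frac{\pi^{d/2}\|g\|_\infty}{\Gamma(d/2)\sigma^2}+o(1).$$

*Moreover, $\mathrm{KL}\to0$ in probability if and only if $(r_n/\tau_n)^2-L_2-\frac{d-2}4\log L_2\to\infty$.*

Here $L_1=\frac{2\alpha}{2\alpha+d}\log n$ and $L_2=\frac{4\alpha+d}{4\alpha+2d}\log n$. In [KSS26], for $\alpha>d/2$, the sufficient value of $(r_n/\tau_n)^2$ is $2\log n$. The lower bound there requires $(r_n/\tau_n)^2<\log^{-1/d}n$.

### 4.2 The Matérn kernel

Let $\kappa(u)=\frac{2^{1-\nu}}{\Gamma(\nu)}(\sqrt{2\nu}u)^\nu B_\nu(\sqrt{2\nu}u)$, where $B_\nu$ is the modified Bessel function of the second kind.

**Proposition 4.2 (Result for the Matérn kernel).** *Let $\nu>\alpha$, $\tau_n=n^{-(\nu-\alpha)/(\nu(2\alpha+d))}$ and $f_0\in H^\alpha$. Then Theorem 3.3 applies with $\eta_n\asymp n^{-\alpha/(2\alpha+d)}$ and*

$$\sqrt{2\nu}\,r_n^*/\tau_n=L_1+(\nu+d-\tfrac32)\log L_1+O(1).$$

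*Moreover, $\mathrm{KL}\to0$ in probability if and only if $\sqrt{2\nu}\,r_n/\tau_n-L_2-(\nu+\frac d2-1)\log L_2\to\infty$.*

The sufficient radius in [KSS26] is $2\tau_n\log n$, for half-integer $\nu$ and $\alpha>d/2$.

In both examples, $r_n^*/\tau_n$ is at most logarithmic. For Gaussian designs, or uniform designs on a cube, Proposition 3.5 therefore excludes every polynomial rate in the empirical norm below the threshold.

### 4.3 A polynomial kernel

**Proposition 4.3 (Result for the polynomial kernel).** *Let $\kappa(u)=(1+u^2)^{-p}$, $\tau_n=n^{-1/(2\alpha+d)}$ and $f_0\in C^\alpha\cap L^2(\mathbb R^d)$. If $p>\alpha+d/2$, then Theorem 3.3 applies with $\eta_n\asymp n^{-\alpha/(2\alpha+d)}\log^{(1+d)/2}n$, and*

$$r_n^*\asymp\tau_n^{(2p-2\alpha-d)/(2p-d)},\qquad r_n^{**}\asymp\tau_n^{(2p-2\alpha-d)/(2p-d/2)} .$$

*If also $p\ge 3d/4+d^2/(8\alpha)$, which is automatic for $\alpha\ge d/2$, then $\mathrm{KL}\to0$ in probability if and only if $r_n/r_n^{**}\to\infty$.*

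*If instead $d/2<p\le\alpha+d/2$, then $\mathbb P(\mathcal W_n)\to0$ for every sequence $r_n\to0$.*

The table compares the exponents $e$ in $r_n=\tau_n^{e}$, ignoring logarithms. A larger exponent means a sparser matrix.

| | contraction | $\mathrm{KL}\to0$ |
|---|---|---|
| [KSS26, Proposition D.4] | $\frac{2p-4\alpha-d}{2p}$ | $\frac{2p-4\alpha-2d}{2p}$ |
| [KSS26, Remark D.5], conditional | $\frac{2p-2\alpha-d}{2p}$ | $\frac{2p-2\alpha-2d}{2p}$ |
| Proposition 4.3, sharp | $\frac{2p-2\alpha-d}{2p-d}$ | $\frac{2p-2\alpha-d}{2p-d/2}$ |

For $d=\alpha=1$ and $p=4$, the number of neighbours falls from $n^{7/8}$ to $n^{16/21}$ for contraction. For a vanishing divergence it falls from $n^{11/12}$ to just above $n^{7/9}$.

## 5 Discussion

The two thresholds differ in all three examples. The ratio $r_n^{**}/r_n^*$ tends to a constant larger than one for the squared exponential and Matérn kernels, and it is a power of $n$ for the polynomial kernel. Between the thresholds the approximation contracts although its divergence does not vanish. Once the prior is fixed, neither threshold involves $f_0$.

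Some questions remain open. We do not compute the limit of $\mathbb P(\mathcal W_n)$ in the critical window. Our lower bounds concern $\Psi_r$ as a probability measure. By Theorem 3.2 the point estimator $\hat f$ needs only the event $\mathcal G_n$, and we do not locate its own threshold. For the polynomial kernel with $p<3d/4+d^2/(8\alpha)$, we prove that $nb(r_n)\to0$ is necessary for a vanishing divergence, but not that it is sufficient.

## Appendix A. Proofs of the main results

We use two standard identities. A superscript $(i)$ means that observation $i$ has been removed.

$$y^\top K_\sigma^{-1}y=\min_{h\in\mathbb H}\big\{\|h\|_{\mathbb H}^2+\sigma^{-2}|y-\mathbf h|^2\big\},\qquad (K_\sigma^{-1})_{ii}=\frac1{\sigma^2+v^{(i)}(X_i)} .\tag{A.1}$$

When $\widehat K_\sigma=K+N\succ0$, completing the square gives

$$u^\top\widehat\Sigma u=\min_z\big\{(u-z)^\top K(u-z)+z^\top Nz\big\}.\tag{A.2}$$

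We also put $R=1+\operatorname{tr}P+\mathbf f_0^\top K_\sigma^{-1}\mathbf f_0$.

### Proof of Lemma 2.1

Under the first hypothesis, $N\succeq0$ and $\widehat K_\sigma\succ0$. Then (A.2) gives $0\preceq\widehat\Sigma\preceq K$.

Now let $K\succ0$. The condition $\widehat\Sigma\preceq K$ is equivalent to $\widehat K_\sigma\succ0$. Given this, $\widehat\Sigma\succeq0$ is equivalent to $\widehat K_\sigma^{-1}\preceq K^{-1}$, that is, to $N\succeq0$. Conversely, $N\succeq0$ implies $\widehat K_\sigma\succ0$. Hence $\mathcal W_n=\{N\succeq0\}$. If $k\ge0$, then $-E$ has non-negative entries, so its largest eigenvalue is $\|E\|_{\rm op}$ by the Perron–Frobenius theorem. ∎

### Proof of Theorem 3.1

Under both $\Psi_r$ and $\Pi_n$, the conditional law of $f$ given $\mathbf f$ is that of the prior. So KL is the divergence between $\mathcal N(AY,\widehat\Sigma)$ and $\mathcal N(PY,\Sigma)$, both of which live on the range of $K$.

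Define $F=E\widehat K_\sigma^{-1}K_\sigma=E(I+K_\sigma^{-1}E)^{-1}$. The resolvent identity gives

$$\widehat\Sigma-\Sigma=PFP,\qquad (P-A)Y=PE\widehat K_\sigma^{-1}Y .$$

With the symmetric matrix $B=\sigma^{-2}P^{1/2}FP^{1/2}$, it follows that

$$2\,\mathrm{KL}=\operatorname{tr}B-\log\det(I+B)+\sigma^{-2}|P^{1/2}E\widehat K_\sigma^{-1}Y|^2 .\tag{A.3}$$

By (A.2), $(1-\theta)\Sigma\preceq\widehat\Sigma\preceq(1+\theta)\Sigma$, so $\|B\|_{\rm op}\le\theta$. For $|x|\le\theta$,

$$\frac{x^2}4\le x-\log(1+x)\le\frac{x^2}{2(1-\theta)} .$$

The expectation of the last term in (A.3) is

$$\sigma^{-2}|P^{1/2}E\widehat K_\sigma^{-1}\mathbf f_0|^2+\sigma^{-4}\|P^{1/2}F(I-P)\|_F^2 .$$

Since $0\preceq P\preceq I$, we have

$$\frac P4+(I-P)^2\succeq\frac I5,\qquad \frac P{2(1-\theta)}+(I-P)^2\preceq\frac I{1-\theta} .$$

The part of $2\mathbb E_\varepsilon\mathrm{KL}$ that does not involve $f_0$ therefore lies between $1/5$ and $1/(1-\theta)$ times $\sigma^{-4}\|P^{1/2}F\|_F^2$. Since $\|K_\sigma^{-1}E\|_{\rm op}\le\theta$, the quantity $\|P^{1/2}F\|_F^2$ lies between $1/4$ and $(1-\theta)^{-2}$ times $\operatorname{tr}(EPE)$. This proves (3.2).

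By (A.3), KL is a non-negative constant plus the squared norm of a Gaussian vector. Lemma C.2 gives the probability bound.

Since $\widehat K_\sigma\succeq(1-\theta)K_\sigma$,

$$|E\widehat K_\sigma^{-1}\mathbf f_0|\le(1-\theta)^{-1}\|EK_\sigma^{-1/2}\|_{\rm op}\,|K_\sigma^{-1/2}\mathbf f_0|,$$

which yields (3.3). The right side of (3.3) is at most a multiple of $\|E\|_{\rm op}^2R$. Lemma C.1 and Markov's inequality finish the proof. ∎

### Proof of Theorem 3.2

*Step 1: Bounds for a fixed design.* Work on $\mathcal G_n$ and write $\Gamma=\widehat K_\sigma^{-1}$. We have

$$(1+C_0/c_0)^{-1}K_\sigma\preceq\widehat K_\sigma\preceq(1+C_0/\sigma^2)K_\sigma,\qquad \Gamma=K_\sigma^{-1}(I-E\Gamma).$$

Consequently,

$$\|A\|_{\rm op}\lesssim1,\qquad \|A\|_F^2+\|K^{1/2}\Gamma\|_F^2\lesssim\operatorname{tr}P,\qquad |\Gamma\mathbf f_0|^2+|K^{1/2}\Gamma\mathbf f_0|^2\lesssim R .\tag{A.4}$$

As $I-A=N\Gamma$ and $\|\hat f\|_{\mathbb H}=|K^{1/2}\Gamma Y|$, this gives

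$$\mathbb E_\varepsilon|AY-\mathbf f_0|^2+\mathbb E_\varepsilon\|\hat f\|_{\mathbb H}^2\lesssim R .\tag{A.5}$$

Moreover,

$$\hat v(x)=\min_z\Big\{\Big\|k(x,\cdot)-\sum_iz_ik(X_i,\cdot)\Big\|_{\mathbb H}^2+z^\top Nz\Big\}\le(1+C_0/\sigma^2)\,v(x).\tag{A.6}$$

Since $\sum_iv(X_i)=\sigma^2\operatorname{tr}P$, Lemma C.1 now proves the theorem for the empirical norm.

*Step 2: Exchangeability.* Put $\varrho(x)=\mathbb E_\varepsilon(\hat f(x)-f_0(x))^2+\hat v(x)^+$. For bounded kernels we must bound $\mathbb E[\mathbf 1_{\mathcal G_n}\int\varrho\,dG]$. For the Hellinger distance, Jensen's inequality reduces the claim to the same bound with $\min(1,\varrho)$ in place of $\varrho$. In that case we set $\bar k=1$.

Draw $n+1$ observations, keeping $k$ and $r$ fixed. Symbols without a superscript now refer to this larger sample. By exchangeability and Lemma C.1, it suffices to show that, for every design,

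$$\sum_{i:\ \mathcal G_n^{(i)}\text{ holds}}\varrho^{(i)}(X_i)\lesssim R,$$

with the terms truncated at one in the Hellinger case.

Let $\mathcal I$ be the set of indices in this sum for which $v^{(i)}(X_i)\le\bar k$. By (A.1),

$$P_{ii}=\frac{v^{(i)}(X_i)}{\sigma^2+v^{(i)}(X_i)} .$$

So at most a multiple of $\operatorname{tr}P$ indices are discarded, and none in the bounded case. By (A.6), also $\sum_{i\in\mathcal I}\hat v^{(i)}(X_i)^+\lesssim\operatorname{tr}P$. It remains to bound the errors of the means over $\mathcal I$.

Let $m_0$ be a large constant, and suppose first that $\#\mathcal I<m_0$. The truncated case is then trivial. In the bounded case, the Cauchy–Schwarz inequality gives $f_0(X_i)^2\le(K_\sigma)_{ii}R$. By (A.5), $\mathbb E_\varepsilon\hat f^{(i)}(X_i)^2\lesssim\bar kR^{(i)}$. Finally $R^{(i)}\le R$, by eigenvalue interlacing and (A.1). Thus each of the fewer than $m_0$ terms is $O(R)$.

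*Step 3: If $\#\mathcal I\ge m_0$, the whole sample satisfies $\|E\|_{\rm op}\le2C_0$ and $\widehat K_\sigma\succeq c_0I/2$.* Every unit vector $u$ has a coordinate $i\in\mathcal I$ with $u_i^2\le1/m_0$.

Apply this first to an eigenvector of $E$ with eigenvalue $\lambda$, and let $y=u-u_ie_i$. As $E_{ii}=0$ and $y_i=0$,

$$|\lambda|(1-2u_i^2)=|y^\top Ey|\le C_0 .$$

Hence $\|E\|_{\rm op}\le2C_0$ for $m_0\ge4$.

Next suppose that the smallest eigenvalue $\lambda$ of $\widehat K_\sigma$ is below $c_0/2$. Note that $\lambda\ge-2C_0$. Let $u$ be its unit eigenvector, choose $i$ as above, and put

$$M=\widehat K_\sigma-\lambda I,\qquad z=K_\sigma^{-1}e_i/(K_\sigma^{-1})_{ii} .$$

Then $z_i=1$ and $\sigma^2|z|^2\le z^\top K_\sigma z\le\sigma^2+\bar k$. So $|z|$ and $z^\top Mz$ are bounded by constants that do not depend on $m_0$. The vector $y=u-u_iz$ has $y_i=0$, and $Mu=0$. Therefore

$$\frac{c_0}2|y|^2\le y^\top My=u_i^2\,z^\top Mz .$$

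Since $|y|\ge1-|u_i||z|$, this is impossible when $m_0$ is large.

*Step 4: The leave-one-out identity.* By Step 3, Step 1 applies to the whole sample. Put $\xi=\Gamma Y$. The vector $\xi-\Gamma e_i\xi_i/\Gamma_{ii}$ vanishes in coordinate $i$ and solves the linear system with observation $i$ removed. Hence

$$\hat f^{(i)}(X_i)=(AY)_i-A_{ii}\xi_i/\Gamma_{ii} .$$

For $i\in\mathcal I$ we have $\Gamma_{ii}\gtrsim(K_\sigma^{-1})_{ii}\ge(\sigma^2+\bar k)^{-1}$. By (A.4),

$$\sum_iA_{ii}^2\,\mathbb E_\varepsilon\xi_i^2\le\|A\|_{\rm op}^2|\Gamma\mathbf f_0|^2+\sigma^2\|\Gamma\|_{\rm op}^2\|A\|_F^2\lesssim R .$$

Together with (A.5), this completes the proof. ∎

### Conventions under Assumption (S)

We drop the index $n$ from radii and from $\tau_n$ and $\Omega_n$, and abbreviate $a=a(r)$ and $b=b(r)$. For an even function $s$, let $[s]$ be the matrix $(s(X_i-X_j))_{i,j}$. Put

$$t(x)=k(x)\mathbf 1\{|x|>r\},\qquad T=[t]=-E .$$

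Recall that $\|h\|_{\mathbb H}^2=(2\pi)^{-d}\int|\mathcal Fh|^2/\mathcal Fk$.

Let $\Lambda\asymp\sqrt{\log n}/\tau$ be the frequency from Lemma C.3. Fix a bounded even probability density $\phi_1$ whose Fourier transform vanishes outside the unit ball, and put $\phi=\Lambda^d\phi_1(\Lambda\,\cdot)$. Choose a constant $R_0$ such that $\phi$ gives mass at least $3/4$ to the ball of radius $R_0/\Lambda$.

### Proof of Theorem 3.3

Since $\mathcal Fk>0$ and the design points are almost surely distinct, $K\succ0$. Lemma 2.1 gives the description of $\mathcal W_n$.

*Step 1: The operator norm.* The entries of $T$ are non-negative, so $\|T\|_{\rm op}$ is non-increasing in $r$. As $a(\cdot)$ is continuous, it suffices to treat $0<\delta<\infty$. Then $r/\tau\to\infty$, and Lemma C.3(d) shows that $r\lesssim r^*\to0$ and that $t/a$ is an approximate identity. By Lemma C.3(b), $\|t\|_\infty\log n\to0$.

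Bernstein's inequality and a union bound over the rows give

$$\|[s]\|_{\rm op}\le\max_i\sum_j|s(X_i-X_j)|\le n\|g\|_\infty\|s\|_1+o_P(1)\tag{A.7}$$

whenever $n\|s\|_1=O(1)$ and $\|s\|_\infty\log n\to0$. In particular, $\|T\|_{\rm op}\le\delta+o_P(1)$.

For the converse, let $w$ be the indicator of $V=\{g>\|g\|_\infty-\epsilon\}$. Since $nb^2\le na\|t\|_\infty\to0$, Lemma C.4 and Chebyshev's inequality give

$$\frac{\mathbf w^\top T\mathbf w}n=\frac1n\sum_iw(X_i)\,n\,(t*(gw))(X_i)+o_P(1)\to\frac\delta{\|g\|_\infty}\int_Vg^2$$

in probability. Divide by $|\mathbf w|^2/n\to\int_Vg>0$ and let $\epsilon\to0$. This proves part 1.

*Step 2: The smallest eigenvalue when $\delta=\sigma^2$.* We split off a part of $T$ that is dominated by $K$. With $Q$ from Lemma C.3(c), let

$$\tilde t(x)=k(x)\,\mathbf 1\{|x|>r+R_0/\Lambda,\ k(x)\ge n^{-Q}\}.$$

Shift the radial variable by $R_0/\Lambda$ and use Lemma C.3(b) and (c). This gives $\|\tilde t\|_1\ge c(a-n^{-2})-n^{-2}\gtrsim a$.

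Write $\phi=\phi'+\phi''$, where $\phi'$ is the restriction of $\phi$ to the ball of radius $R_0/\Lambda$. By Lemma C.3(b), $\tilde t*\phi'\le C_1t$ pointwise for some constant $C_1\ge1$. Set

$$t_1=\tilde t*\phi/C_1,\qquad t_2=t-t_1 .$$

Then $\|t_2\|_\infty\le\|t\|_\infty$, and for some $c_1>0$,

$$\|t_2\|_1\le\Big(a-\frac{3\|\tilde t\|_1}{4C_1}\Big)+\frac{\|\tilde t\|_1}{4C_1}\le(1-c_1)a .$$

By (A.7), $\|[t_2]\|_{\rm op}\le(1-c_1)\sigma^2+o_P(1)$.

On the other hand, $|\mathcal Ft_1|\le a\,\mathbf 1\{|\omega|\le\Lambda\}\le\mathcal Fk$ for large $n$, by Lemma C.3(a) and $a\asymp1/n$. Bochner's theorem gives $[t_1]\preceq K$. Therefore

$$\widehat K_\sigma=\sigma^2I+(K-[t_1])-[t_2]\succeq(c_1\sigma^2-o_P(1))I .$$

*Step 3: Conclusion.* Passing to subsequences, assume $\delta_n\to\delta\in[0,\infty]$. If $\delta>\sigma^2$, then $\mathbb P(\mathcal W_n)\to0$. If $\delta\le\sigma^2$, Steps 1 and 2 give $\mathbb P(\mathcal G_n)\to1$ for suitable $C_0$ and $c_0$. Theorem 3.2 with $\bar k=1$ then proves part 2. ∎

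### Proof of Theorem 3.4

We first locate $r^{**}$. Since $n^2\tau^d\to\infty$, we have $r^{**}/\tau\to\infty$. For fixed $\rho>0$, Lemma C.3(d) and $r^*\to0$ give $na(\rho/2)\to0$. Hence

$$n^2b(\rho)^2\le n^2\kappa(\rho/\tau)\,a(\rho)\lesssim n^2a(\rho/2)^2\to0,$$

so $r^{**}\to0$. By Lemma C.3(d),

$$na(r^{**})\lesssim(r^{**})^{d/2}\to0 .\tag{A.8}$$

In particular, $nb\to0$ implies $\delta_n\to0$. The final assertion thus follows from parts 1 and 2, with part 1 applied along subsequences.

*Step 1: The lower bound.* By Theorem 3.3 and a subsequence argument, we may assume that $\delta_n$ is bounded, so that $r/\tau\to\infty$. By Theorem 3.1, it suffices to show that $n^2b^2/\operatorname{tr}(TPT)=O_P(1)$.

Since $nb\gtrsim1$, Lemma C.3(d) shows that $r\lesssim r^{**}$ and that $t^2/b^2$ is an approximate identity. By Lemma C.3(b), $\|t\|_\infty=o(\sqrt n\,b)$. Lemma C.4 with $s=t^2$ and $w=1$, followed by Chebyshev's inequality, gives

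$$\|T\|_F^2=n\sum_i(t^2*g)(X_i)+O_P(n^{3/2}\|t\|_\infty b)=(\|g\|_2^2+o_P(1))\,n^2b^2 .$$

Let $h=t*\phi\ge0$, and take $x$ with $t(x)\ge n^{-2}$. The half-ball $\{z:|z|\le R_0/\Lambda,\ z\cdot x\ge0\}$ has $\phi$-mass at least $3/8$. On it, $t(x+z)\gtrsim t(x)$ by Lemma C.3(b). Hence $h(x)\gtrsim t(x)$, and

$$\operatorname{tr}(T[h])\gtrsim\|T\|_F^2-n^{-2} .$$

Next, $\|h\|_2\le b$ and $h(0)^2\lesssim\Lambda^db^2\lesssim nb^2$, so $\mathbb E\|[h]\|_F^2\lesssim n^2b^2$. By Lemma C.3(a), $\|h\|_{\mathbb H}^2\le nb^2$.

By (A.1), $y^\top Py\ge2y^\top\mathbf f-|\mathbf f|^2-\sigma^2\|f\|_{\mathbb H}^2$ for all $y\in\mathbb R^n$ and $f\in\mathbb H$. Apply this to the $j$th column of $T$ with $f=\lambda h(\cdot-X_j)$. Summing over $j$ and optimizing over $\lambda$ gives

$$\operatorname{tr}(TPT)\ge\frac{\operatorname{tr}(T[h])^2}{\|[h]\|_F^2+\sigma^2n\|h\|_{\mathbb H}^2} .$$

This proves part 1.

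*Step 2: A bound on $\mathcal Ft$.* Under the hypotheses of part 2, $r/\tau\to\infty$. Define

$$e_n=n^{-1}+\inf_{\lambda\ge1}\big(\lambda^{-\beta}+\lambda^{d/2}nb\big).$$

Then $e_n\ge nb$. If $nb\to0$ then $e_n\to0$, and if $nb\gtrsim1$ then $e_n\lesssim nb$. So it suffices to prove that $\mathrm{KL}=O_P(e_n^2)$.

The Cauchy–Schwarz inequality gives $a\le a(\lambda r^{**})+C(\lambda r^{**})^{d/2}b$. Combining this with (A.8) and Lemma C.3(d) and (e), we obtain

$$n|\mathcal Ft(\omega)|\lesssim e_n\min\{r^{**},|\omega|^{-1}\}^{d/2} .\tag{A.9}$$

*Step 3: The upper bound.* By Theorem 3.3, (3.3) applies with probability tending to one. Its first term satisfies $\mathbb E\operatorname{tr}(TPT)\le\mathbb E\|T\|_F^2\lesssim n^2b^2$. By (A.1) and (3.4), $\mathbb E\,\mathbf f_0^\top K_\sigma^{-1}\mathbf f_0\lesssim\Omega^d$. It remains to show that

$$\|K_\sigma^{-1/2}T\|_{\rm op}^2=O_P(e_n^2\Omega^{-d}).$$

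Define $t_1$, $t_2$ and $q$ afresh by

$$\mathcal Ft_1=\mathcal Ft\cdot\mathbf 1\{|\omega|\le\Omega\},\qquad t_2=t-t_1,\qquad \mathcal Fq=|\mathcal Ft_1|^2/\mathcal Fk .$$

Using $h=\sum_ju_jt_1(\cdot-X_j)$ in (A.1) gives, for every $u\in\mathbb R^n$,

$$|K_\sigma^{-1/2}Tu|^2\le u^\top[q]u+\sigma^{-2}|[t_2]u|^2 .$$

By (3.4) and (A.9), $\|\mathcal Fq\|_\infty\lesssim e_n^2/(n\Omega^d)$. Also $\|q\|_2\lesssim\Omega^{d/2}\|\mathcal Fq\|_\infty$ and $\|q\|_\infty\lesssim\Omega^d\|\mathcal Fq\|_\infty$. Since $\Omega^d\log n\lesssim n$, Lemma C.5 yields $\mathbb E\|[q]\|_{\rm op}\lesssim e_n^2\Omega^{-d}$.

For $t_2$, (A.9) and Lemma C.3(b) give

$$n\|\mathcal Ft_2\|_\infty\lesssim e_n\Omega^{-d/2},\qquad \|t_2\|_2\le e_n/n,\qquad \|t_2\|_\infty\lesssim(\Lambda^{d/2}+\Omega^{d/2})\,e_n/n .$$

Since $\Lambda^{d/2}\log n\lesssim\sqrt n$, Lemma C.5 yields $\mathbb E\|[t_2]\|_{\rm op}\lesssim e_n\Omega^{-d/2}$. ∎

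### Proof of Proposition 3.5

For any vectors $u$ and $w$, the identity $\widehat\Sigma=AN$ gives

$$u^\top\widehat\Sigma u=u^\top Kw+u^\top A\rho,\qquad \rho=Nu-\widehat K_\sigma w .\tag{A.10}$$

We construct many pairs for which $u^\top Kw$ is very negative and $\rho$ is small. If $\widehat\Sigma\succeq0$, this forces $A$ to be large.

*Step 1: Test functions.* For large $n$ we have $r\le r^*$. There is a fixed ball $U$ on whose closure $g$ is smooth and positive and $nag-\sigma^2\gtrsim\delta_n$. Fix a small $\epsilon>0$ and an integer $J\ge3/\epsilon$, and put

$$\ell=n^\epsilon r^*,\qquad \bar\ell=n^{2\epsilon}r^*\to0,\qquad \mu=n\tau^d,\qquad \hat\mu=1+n\|k-t\|_1\lesssim\mu .$$

Let $\zeta\ne0$ be a smooth function supported in the unit ball whose moments of order less than $J$ vanish. Choose $m\asymp\ell^{-d}$ points $x_j$, at mutual distance at least $3\ell$, in the ball concentric with $U$ of half its radius. Define

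$$\zeta_j=\zeta((\cdot-x_j)/\ell),\qquad u_j=\zeta_j/g .$$

The $u_j$ have disjoint supports. We use the norms $\|w\|_{(l)}=\max_{i\le l}\ell^i\|\nabla^iw\|_\infty$.

Let $0\le\chi\le1$ be a smooth radial function, equal to one on $\{|x|\le1/2\}$ and to zero outside the unit ball. Put $t'=t\,\chi(\cdot/\bar\ell)$. The bound $|\nabla^lk(x)|\le C_l|x|^{-l}$ holds uniformly over Gaussians, and hence for $k$. So the $J$th derivatives of $t-t'=k\,(1-\chi(\cdot/\bar\ell))$ are $O(\bar\ell^{-J})$. Taylor's formula and the vanishing moments give

$$\|n(t-t')*\zeta_j\|_\infty\lesssim n(\ell/\bar\ell)^J\le n^{-2} .\tag{A.11}$$

The function $y_j=\sigma^2u_j-n\,t'*\zeta_j$ is supported within $2\bar\ell$ of $x_j$, and $\|y_j\|_{(l)}\lesssim\delta_n$ for each $l$. By Lemma C.3(d), $a(n^{\epsilon/2}r^*)=o(a)$. Hence, uniformly in $x$ and $j$,

$$y_j=(\sigma^2-nag)\,u_j+o(\delta_n).$$

*Step 2: Approximate inversion.* The population version of $\widehat K_\sigma$ is

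$$\mathcal Kw=\sigma^2w+n(k-t)*(gw).$$

Write $\mathcal K=\mathfrak m+\mathcal R$, where $\mathfrak m=\sigma^2+n\|k-t\|_1g\asymp\hat\mu$ on $U$ and

$$\mathcal Rw(x)=n\int(k-t)(z)\,\{(gw)(x-z)-(gw)(x)\}\,dz .$$

The operator $\mathcal R$ enlarges supports by at most $r$. For $w$ supported well inside $U$, we have $\|\mathfrak m^{-1}\mathcal Rw\|_{(l)}\lesssim n^{-\epsilon}\|w\|_{(l+1)}$. Define

$$w_j=\sum_{l<J}(-\mathfrak m^{-1}\mathcal R)^l(y_j/\mathfrak m).$$

This function is supported within $3\bar\ell$ of $x_j$, and

$$\|w_j\|_{(1)}\lesssim\delta_n/\hat\mu,\qquad w_j=y_j/\mathfrak m+o(\delta_n/\hat\mu),\qquad \|\mathcal Kw_j-y_j\|_\infty\lesssim\delta_nn^{-3} .\tag{A.12}$$

In particular, $\sum_j\|w_j\|_G^2\lesssim n^{d\epsilon}\delta_n^2/\hat\mu^2$. Also $\sum_j\|u_j\|_G^2\asymp1$.

*Step 3: The two terms in (A.10).* Since $\tau/\ell\to0$, we have $n\,k*(gw_j)=n\|k\|_1gw_j+o(\mu\delta_n/\hat\mu)$ uniformly. Therefore

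$$u_j\cdot n\,k*(gw_j)\le-\frac{\mu\delta_n}{\hat\mu}\big(c\,u_j^2-o(1)|u_j|\big).$$

Sum this over $j$ and over the design points. By Lemma C.4 and the Cauchy–Schwarz inequality, replacing the convolutions by $K\mathbf w_j$ costs $O_P(n^{1+d\epsilon/2}\sqrt\mu\,\delta_n/\hat\mu)$. This is negligible if $d\epsilon<\gamma$. So, with probability tending to one,

$$\sum_j\mathbf u_j^\top K\mathbf w_j\le-c\,n\mu\delta_n/\hat\mu .$$

Let $\rho_j=N\mathbf u_j-\widehat K_\sigma\mathbf w_j$. We have $\|t\|_\infty\lesssim\delta_n\mu^{-1}\log^{d/2}n$. For $r\ge\tau$ this follows from Lemma C.3(b), and for $r<\tau$ from $a\gtrsim\tau^d$. Hence

$$nb^2\le na\|t\|_\infty\lesssim\delta_n^2\mu^{-1}\log^{d/2}n .$$

Apply Lemma C.4 to the pairs $(t,u_j)$ and $(k-t,w_j)$, and use (A.11) and (A.12). This gives

$$\mathbb E\sum_j|\rho_j|^2\lesssim n^{1+d\epsilon}\delta_n^2/\hat\mu .$$

The vectors $\mathbf u_j$ are orthogonal. By Bernstein's inequality, $\max_j|\mathbf u_j|^2\lesssim n\ell^d$ with probability tending to one. Thus

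$$\Big|\sum_j\mathbf u_j^\top A\rho_j\Big|\le\|A\|_F\cdot O_P\Big(n^{1+d\epsilon/2}\,\ell^{d/2}\,\delta_n\,\hat\mu^{-1/2}\Big).$$

*Step 4: Conclusion.* Suppose $\widehat\Sigma\succeq0$ and sum (A.10) over $j$. Outside an event of vanishing probability, Step 3 gives

$$\|A\|_F^2\ge n^{-\epsilon}\frac{\mu}{n^{d\epsilon}\ell^d}=n^{1-(2d+1)\epsilon}(\tau/r^*)^d .$$

Finally, $n\|\hat f-f_0\|_n^2=|AY-\mathbf f_0|^2$ has conditional mean at least $\sigma^2\|A\|_F^2$. Apply Lemma C.2 and rename $\epsilon$. ∎

## Appendix B. Proofs for the examples

We prove Propositions 4.1–4.3 together. Put $\Omega=n^{1/(2\alpha+d)}$.

*Step 1: Assumption (S) and the radii.* The Matérn and polynomial kernels are Gaussian mixtures, since they equal, respectively,

$$\frac1{\Gamma(\nu)}\int_0^\infty e^{-\nu u^2/(2y)}y^{\nu-1}e^{-y}\,dy,\qquad \frac1{\Gamma(p)}\int_0^\infty e^{-su^2}s^{p-1}e^{-s}\,ds .$$

For the Matérn kernel, $\kappa(u)\sim cu^{\nu-1/2}e^{-\sqrt{2\nu}u}$ and $\kappa'/\kappa\to-\sqrt{2\nu}$. The monotonicity condition in (S) therefore holds in all three cases. Integration in polar coordinates gives the following asymptotics as $u=r/\tau\to\infty$.

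| kernel | $a(r)/\tau^d$ | $b(r)^2/\tau^d$ |
|---|---|---|
| squared exponential | $\frac{\pi^{d/2}}{\Gamma(d/2)}u^{d-2}e^{-u^2}$ | $c\,u^{d-2}e^{-2u^2}$ |
| Matérn | $c\,u^{\nu+d-3/2}e^{-\sqrt{2\nu}u}$ | $c\,u^{2\nu+d-2}e^{-2\sqrt{2\nu}u}$ |
| polynomial | $c\,u^{d-2p}$ | $c\,u^{d-4p}$ |

Solving for $r^*$, and for the condition $nb(r)\to0$, gives the stated formulas. In each case $r^*$ and $\tau$ decay polynomially and $n\tau^d$ grows polynomially, so (S) holds.

*Step 2: Approximation of $f_0$.* Define $h$ by $\mathcal Fh=\chi(\cdot/\Omega)\mathcal Ff_0$, with the cut-off $\chi$ from the preceding proof. The standard Hölder or Sobolev approximation bound gives $\|f_0-h\|_G\lesssim\Omega^{-\alpha}$.

For the squared exponential and polynomial kernels, $\mathcal Fk\gtrsim\tau^d$ on $|\omega|\le\Omega=1/\tau$. Hence $\|h\|_{\mathbb H}^2\lesssim\Omega^d$.

For the Matérn kernel, $\mathcal Fk(\omega)\asymp\tau^d(1+\tau|\omega|)^{-2\nu-d}$ and $\tau\Omega=\Omega^{\alpha/\nu}$. Hence

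$$\|h\|_{\mathbb H}^2\lesssim\tau^{-d}+\tau^{2\nu}\Omega^{2\nu+d-2\alpha}\lesssim\Omega^d .$$

As $n\Omega^{-2\alpha}=\Omega^d$, the first line of (3.4) holds.

*Step 3: Small ball probabilities.* For the process with $\tau=1$ and small $\eta$, the quantity $-\log\mathbb P(\sup_{[0,1]^d}|W|<\eta)$ is $O(\eta^{-d/\nu})$ in the Matérn case [VZ11, Lemma 3]. It is $O(\log^{1+d}(1/\eta))$ if the spectral measure has an exponential moment [VZ09, Lemma 4.6]. This covers the squared exponential kernel, and also the polynomial kernel, whose spectral density is a Matérn function [KSS26, Lemma D.2].

The Gaussian correlation inequality [Roy14] states that symmetric convex events are positively correlated. Covering a bounded support by $O(\tau^{-d})$ cubes of side $\tau$ therefore multiplies these bounds by $O(\tau^{-d})$.

For Gaussian $G$, take a cube $V$ of side $C\sqrt{\log n}$ with $G(V^c)\le n^{-2}$. It is covered by $O(\tau^{-d}\log^{d/2}n)$ small cubes. We also intersect with the symmetric convex event $\{\int_{V^c}W^2\,dG<\eta_n^2/2\}$, which has probability at least $1/2$ by Markov's inequality.

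Together with Step 2, this gives (3.1) with the stated rates.

*Step 4: The second line of (3.4).* For the squared exponential and polynomial kernels, it suffices that $\tau^{-2\alpha}\gtrsim(r^{**}/\tau)^d$. In the first case the right side is a power of $\log n$. In the second case the inequality is equivalent to $p\ge3d/4+d^2/(8\alpha)$.

For the Matérn kernel, $n\mathcal Fk(\omega)\asymp(\Omega\min\{\tau,|\omega|^{-1}\})^{2\nu+d}$. For $1/\tau\le|\omega|\le\Omega$, this is at least a multiple of $(\Omega/|\omega|)^d$. For $|\omega|\le1/\tau$, it is at least a multiple of $(\Omega r^{**})^d$, because $r^{**}\asymp\tau\log n$ and $\tau\Omega$ is a positive power of $n$. Theorem 3.4 now applies.

*Step 5: The case $d/2<p\le\alpha+d/2$.* Here $n\tau^{2p}\ge1$. For fixed $\rho>0$ and large $n$,

$$\|E\|_{\rm op}\ge n^{-1}\mathbf 1^\top T\mathbf 1\gtrsim\rho^{-2p}\,n^{-2}\,\#\{(i,j):\rho<|X_i-X_j|\le2\rho\}.$$

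By the law of large numbers for $U$-statistics, the right side converges to $\rho^{-2p}\,\mathbb P(\rho<|X_1-X_2|\le2\rho)$. This limit is of order $\rho^{d-2p}$, which tends to infinity as $\rho\to0$. Lemma 2.1 completes the proof. ∎

## Appendix C. Auxiliary results

**Lemma C.1 (The trace term).** *Under (3.1), $\mathbb ER\lesssim n\eta_n^2$ for samples of size $n$ or $n+1$.*

*Proof.* The bound on $\mathbb E\,\mathbf f_0^\top K_\sigma^{-1}\mathbf f_0$ follows from (A.1). For the trace, use $x/(1+x)\le\log(1+x)$, and then Jensen's inequality on the event $\mathcal B=\{\|W\|_G<\eta_n\}$:

$$\operatorname{tr}P\le\log\det(I+K/\sigma^2)=-2\log\mathbb E_We^{-|\mathbf W|^2/(2\sigma^2)}\le-2\log\mathbb P(\mathcal B)+\sigma^{-2}\,\mathbb E_W\big[|\mathbf W|^2\,\big|\,\mathcal B\big].$$

The expectation of the right side over the design is at most $2C_\varphi n\eta_n^2+(n+1)\eta_n^2/\sigma^2$. ∎

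**Lemma C.2 (Anti-concentration).** *Let $Z$ be a Gaussian vector, possibly degenerate or non-centered. Then $\mathbb P(|Z|^2<\epsilon\,\mathbb E|Z|^2)\le2\sqrt\epsilon$.*

*Proof.* Rotate so that the coordinates are independent, with means $m_i$ and variances $\lambda_i$. Since $e^{-x}\le(1+2x)^{-1/2}$ for $x\ge0$,

$$\mathbb Ee^{-s|Z|^2}=\prod_i\frac{e^{-sm_i^2/(1+2s\lambda_i)}}{\sqrt{1+2s\lambda_i}}\le\prod_i\big(1+2s(\lambda_i+m_i^2)\big)^{-1/2}\le(1+2s\,\mathbb E|Z|^2)^{-1/2} .$$

Apply Markov's inequality with $s=1/(\epsilon\,\mathbb E|Z|^2)$. ∎

**Lemma C.3 (Gaussian mixtures).** *Assume (S), and let $\Lambda=c\sqrt{\log n}/\tau$ with $c>0$ small. The following hold for large $n$.*

(a) *$n\mathcal Fk(\omega)\ge n^{\gamma/2}$ for $|\omega|\le\Lambda$.*

(b) *Fix $Q,R_0>0$. If $|x|,|y|\ge\tau$, $|x-y|\le R_0/\Lambda$ and $k(x)\ge n^{-Q}$, then $k(y)\asymp k(x)$. Consequently, for $r\ge\tau$,*
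$$\|t\|_\infty\lesssim\min\{\Lambda^da,\ \Lambda^{d/2}b\}+n^{-2} .$$

(c) *There is a $Q$ such that $\int k\,\mathbf 1\{k<n^{-Q}\}\le n^{-2}$.*

(d) *If $r/\tau$ is large and $\lambda\ge1$, then $a(\lambda r)\le\lambda^{-\beta}a(r)$, $b(\lambda r)\le\lambda^{-\beta}b(r)$ and $a(r)\lesssim r^{d/2}b(r)$.*

(e) *If $r/\tau$ is large, then $|\mathcal Ft(\omega)|\lesssim b\,|\omega|^{-d/2}$.*

*Proof.* (a) Restricting $\pi_0$ to a compact interval of positive mass gives $\mathcal Fk(\omega)\gtrsim\tau^de^{-C\tau^2|\omega|^2}$.

(b) By Hölder's inequality, $\psi(z)=-\log\kappa(\sqrt z)$ is concave. It is increasing with $\psi(0)=0$, so $z\psi'(z)\le\psi(z)$. For $u\ge1$,

$$\frac d{du}\sqrt{\psi(u^2)}=\frac{u\psi'(u^2)}{\sqrt{\psi(u^2)}}\le\sqrt{\psi'(u^2)}\le\sqrt{\psi'(1)} .$$

So $\sqrt{-\log k}$ changes by $O(1/\sqrt{\log n})$ between $x$ and $y$. It is at most $\sqrt{Q\log n}$ at $x$, and hence $\log k$ changes by $O(1)$. For the consequence, take $Q=2$ and integrate $k$ or $k^2$ over an outward half-ball of radius $1/\Lambda$ centered on the sphere $|x|=r$.

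(c) Choose $\vartheta>0$ with $(1-\vartheta)(d+\beta)>d$. The integral is at most $n^{-Q\vartheta}\int k^{1-\vartheta}\lesssim n^{-Q\vartheta}$.

(d) The first two bounds follow by a change of variables from $k(\lambda x)\le\lambda^{-d-\beta}k(x)$. For the third, the Cauchy–Schwarz inequality gives

$$(1-2^{-\beta})\,a(r)\le a(r)-a(2r)\lesssim r^{d/2}b(r).$$

(e) Put $w(u)=u^{(d-1)/2}\kappa(u/\tau)$ and $\mathcal J(x)=\sqrt x\,J_{d/2-1}(x)$, where $J_{d/2-1}$ is the Bessel function of the first kind. The formula for radial Fourier transforms reads

$$\mathcal Ft(\omega)=(2\pi)^{d/2}|\omega|^{(1-d)/2}\int_r^\infty w(u)\,\mathcal J(u|\omega|)\,du .$$

The function $\mathcal J$ is bounded and has a bounded primitive, by the expansion

$$\mathcal J(x)=c_1\cos(x-c_2)+c_3x^{-1}\sin(x-c_2)+O(x^{-2}),\qquad x\to\infty .$$

The function $w$ is non-increasing on $[r,\infty)$. Split the integral at $r'=r+1/|\omega|$ and apply the second mean value theorem to the outer part. The whole integral is then at most a multiple of

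$$\int_r^{r'}w+\frac{w(r')}{|\omega|}\le2\int_r^{r'}w\lesssim b\,|\omega|^{-1/2} .$$

This proves (e). ∎

In the last two lemmas, $g$ is bounded and $s\in L^2(\mathbb R^d)$ is bounded and even.

**Lemma C.4 (Matrix–vector products).** *For $w\in L^2(G)$,*

$$\mathbb E\sum_i\Big(([s]\mathbf w)_i-n\,(s*(gw))(X_i)\Big)^2\lesssim n\|w\|_G^2\big(n\|s\|_2^2+s(0)^2\big).$$

*Proof.* Given $X_i$, the $n-1$ terms $s(X_i-X_j)w(X_j)$ with $j\ne i$ are independent. Each has mean $(s*(gw))(X_i)$ and second moment $(s^2*(gw^2))(X_i)$. The expectation of this second moment is at most $\|g\|_\infty\|s\|_2^2\|w\|_G^2$. The diagonal term is $s(0)w(X_i)$. ∎

**Lemma C.5 (Operator norms).**

$$\mathbb E\|[s]\|_{\rm op}\lesssim n\|\mathcal Fs\|_\infty+\sqrt{n\log n}\,\|s\|_2+\|s\|_\infty\log n .$$

*Proof.* We use Rudelson's inequality in the following form [Ver12, Theorem 5.48]. For at most $n$ i.i.d. vectors $Z_i$ in a Hilbert space,

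$$\mathbb E\Big\|\sum_iZ_i\otimes Z_i\Big\|_{\rm op}\lesssim n\|\mathbb EZ_1\otimes Z_1\|_{\rm op}+\log n\ \mathbb E\max_i\|Z_i\|^2 .\tag{C.1}$$

The constant does not depend on the dimension, so the infinite-dimensional case follows by projection.

The diagonal of $[s]$ has norm at most $\|s\|_\infty$. The off-diagonal part is four times the average, over all subsets $\mathcal I\subset\{1,\dots,n\}$, of the block $S_{\mathcal I}$ with rows in $\mathcal I$ and columns outside $\mathcal I$. It therefore suffices to bound one such block.

Given $(X_j)_{j\notin\mathcal I}$, the rows of $S_{\mathcal I}$ are i.i.d. Their second moment matrix $M$ is the Gram matrix in $L^2(G)$ of the functions $\xi_j=s(\cdot-X_j)$, $j\notin\mathcal I$. By Bernstein's inequality, the expected maximum of the squared row norms is $O(n\|s\|_2^2+\|s\|_\infty^2\log n)$. So (C.1) gives

$$\mathbb E\|S_{\mathcal I}\|_{\rm op}^2\lesssim n\,\mathbb E\|M\|_{\rm op}+n\|s\|_2^2\log n+\|s\|_\infty^2\log^2n .$$

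Now $\|M\|_{\rm op}=\|\sum_j\xi_j\otimes\xi_j\|_{\rm op}$ and $\|\xi_j\|_G^2\le\|g\|_\infty\|s\|_2^2$. By Plancherel's theorem,

$$\mathbb E\langle f,\xi_j\rangle_G^2=\int(s*(gf))^2\,g\le\|g\|_\infty^2\|\mathcal Fs\|_\infty^2\|f\|_G^2 .$$

A second application of (C.1) gives $\mathbb E\|M\|_{\rm op}\lesssim n\|\mathcal Fs\|_\infty^2+\|s\|_2^2\log n$, which completes the proof. ∎
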